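# Coagulation under environmental noise: all interaction ranges, mass-dependent motion and infinitely many masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Huang derived a stochastic Smoluchowski system from $N$ diffusions that share a transport noise and coagulate at distance $\epsilon$. They assumed $\epsilon^{1-d}=O(N)$, finitely many masses and mass-independent motion. We determine the limit for every relation between $\epsilon\to0$ and $N$, with mass-dependent diffusivity and noise. Their equation is the limit exactly when $\epsilon^{2-d}=o(N)$, for $d\ge3$. In the mean-free-path regime a space-dependent kernel appears, which is strictly increased by mass-dependent noise. We also prove an algebraic convergence rate for finitely many masses, and well-posedness and convergence results for infinitely many.

## 1. Introduction

### 1.1 The model

Fix $d\ge1$, $T>0$ and $M\in\mathbb N\cup\{\infty\}$. Initially there are $N$ particles, with positions $x_i\in\mathbb R^d$ and integer masses $1\le m_i\le M$. A particle of mass $m$ moves by
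$$dx_i=\sum_{k\ge1}\sigma_k^m(x_i)\circ dW^k+\lambda_m\,dB^i, \tag{1}$$
where the $W^k$ and $B^i$ are independent Brownian motions in $\mathbb R$ and $\mathbb R^d$ respectively.

Each ordered pair $i\ne j$ coagulates at rate $N^{-1}\theta^\epsilon(x_i-x_j)$, where $\theta^\epsilon=\epsilon^{-d}\theta(\cdot/\epsilon)$ and $\epsilon=\epsilon_N\le1/2$. The new particle has mass $m_i+m_j$. It is placed at $x_i$ with probability $m_i/(m_i+m_j)$ and at $x_j$ otherwise, and it is removed if its mass exceeds $M$. Sums over particles always run over living particles. Put
$$\mu^m_t=\frac1N\sum_{i:\,m_i(t)=m}\delta_{x_i(t)}.$$

We assume the following throughout.

- **(A1)** For each $m$, we have $\lambda_m>0$, $\operatorname{div}\sigma^m_k=0$, and $\sum_k\|\sigma_k^m\|_{C_b^r}^2<\infty$ for all $r$. No uniformity in $m$ is required.
- **(A2)** The function $\theta\ge0$ is $\alpha$-Hölder for some $\alpha\in(0,1)$, is supported in $\{|z|\le C_0\}$, and has $\int\theta=1$. Symmetrizing $\theta$ does not change the dynamics, so we take it even.
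- **(A3)** The initial pairs $(x_i,m_i)$ are i.i.d. and independent of the noises, with $\mathbb P(x_i\in dx,\,m_i=m)=u_m^0(x)dx$. Each $u^0_m$ is bounded, and $\bar m:=\sum_m m\int u_m^0<\infty$.

### 1.2 Previous results

Flandoli and Huang [FH1] proved that $(\mu^m)_m$ converges in probability to the solution of equation (6) below with $\beta\equiv1$. They assume
$$\epsilon^{1-d}=O(N)\quad(d\ge2),\qquad |\log\epsilon|=O(N)\quad(d=1). \tag{2}$$
They also assume $M<\infty$, coefficients independent of $m$, finitely many $k$, $\theta(0)=0$, and compactly supported initial densities in $W^{2n,2}$ with $n>d/4$. They note that the mean-free-path regime is not covered, and they state mass dependence in (1) as an open problem.

To my knowledge this remains the best limit theorem for this model, and it is the one invoked in the recent paper [CFX]. The later work [FH2] derives a collision rate of Saffman–Turner type, produced by velocity increments across a particle radius. That mechanism differs from the one found here.

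Without common noise, the mean-free-path regime was treated in [LN, S] and, with mass-dependent diffusivities and infinitely many masses, by Hammond and Rezakhanlou [HR1, HR2]. For a constant microscopic rate and $d\ge3$, [HR1] assumes that $\lambda_m^2m^{1/(2-3d)}$ is nonincreasing. It gives subsequential convergence, and full convergence under the uniqueness conditions of [HR3].

### 1.3 The limit equation

Define
$$\kappa_N=\frac{\epsilon^{2-d}}N\quad(d\ge3),\qquad \kappa_N=\frac{|\log\epsilon|}N\quad(d=2),\qquad \kappa_N=\frac1N\quad(d=1). \tag{3}$$
The relative diffusivity of two particles at the same point is
$$A_{mn}(x)=\tfrac12(\lambda_m^2+\lambda_n^2)I+\tfrac12\sum_k\big(\sigma^m_k(x)-\sigma_k^n(x)\big)^{\otimes2}. \tag{4}$$

For a positive definite matrix $A$, let $p_t^A$ be the heat kernel of $A:\nabla^2$. On $\mathcal H=L^2(\theta\,dz)$ define a bounded nonnegative self-adjoint operator by
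$$K^Af=2\int_0^\infty p_t^A*(\theta f)\,dt\quad(d\ge3),\qquad K^Af=\frac{\int\theta f}{\pi\sqrt{\det A}}\quad(d=2),$$
and $K^A=0$ if $d=1$. Set
$$\Theta_\kappa(A)=\big(1,(I+\kappa K^A)^{-1}1\big)_{\mathcal H},\qquad \Theta_\infty=0,\qquad \beta_{mn}(x)=\Theta_\kappa(A_{mn}(x))\in[0,1]. \tag{5}$$
Thus $\Theta_0=1$. For $d=2$ we have $\Theta_\kappa(A)=\big(1+\kappa/(\pi\sqrt{\det A})\big)^{-1}$. For $d\ge3$ we have $\Theta_\kappa(A)=\int\theta f$, where $A:\nabla^2f=2\kappa\theta f$ and $f\to1$ at infinity.

Let $\mathcal L_m=\frac12\lambda_m^2\Delta+\frac12\sum_k(\sigma_k^m\cdot\nabla)^2$. The limit system is
$$du_m=\big(\mathcal L_mu_m+Q_m(u)\big)dt-\sum_k\sigma^m_k\cdot\nabla u_m\,dW^k,\qquad u_m(0)=u^0_m, \tag{6}$$
$$Q_m(u)=\sum_{n<m}\beta_{n,m-n}u_nu_{m-n}-2u_m\sum_{n}\beta_{mn}u_n .$$
The sign of the noise is that of the weak formulation in [FH1].

Let $\mathbb H^r$ be the space of progressively measurable elements of $L^2(\Omega\times[0,T];H^r(\mathbb R^d))$. A solution of (6) is *admissible* if $0\le u_m\in\mathbb H^1$ and there is a constant $\Gamma$ such that, almost surely, for all $t$ and $L$,
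$$\sum_{m\le L}u_m(t)\le\Gamma\log(eL)\quad\text{a.e.},\qquad \sum_m m\int u_m(t)\le\Gamma. \tag{7}$$
For $M<\infty$ this only asks for deterministic bounds in $L^\infty\cap L^1$, as in [FH1].

### 1.4 Results

Write $d_{BL}$ for the bounded-Lipschitz distance. Put $\omega_N=|\kappa_N-\kappa|$ if $\kappa<\infty$, and $\omega_N=1/\kappa_N$ if $\kappa=\infty$.

**Theorem 1.** *Let $\epsilon\to0$ and $\kappa_N\to\kappa\in[0,\infty]$.*

**(i) Well-posedness.** *System (6) has at most one admissible solution on $[0,T]$. One exists, adapted to $W$, in each of the following cases.*

- *(a) $M<\infty$.*
- *(b) $M=\infty$, $\sup_m m\|u_m^0\|_\infty<\infty$, and either $\kappa\in\{0,\infty\}$ or*
$$\sum_m b_m<\infty,\qquad b_m:=\frac{(\lambda_m-\lambda_{m+1})_++\sup_x\big(\sum_k|\sigma_k^{m+1}-\sigma^m_k|^2(x)\big)^{1/2}}{\lambda_{m+1}}. \tag{8}$$
- *(c) $M=\infty$ and $T\sum_m\|u_m^0\|_\infty<1$.*

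**(ii) Convergence.** *Whenever an admissible solution $u$ exists, for every $m$,*
$$\mathbb E\sup_{t\le T}d_{BL}\big(\mu_t^m,u_m(t)\,dx\big)\to0 .$$

**(iii) Rate.** *If $M<\infty$, then*
$$\mathbb E\sup_{t\le T}\|\mu^m_t-u_m(t)\|_{H^{-d-3}}\le C\big(\epsilon^{1/2}+N^{-1/(2d+4)}+\omega_N\big)^{1/(4d+12)}.$$

**Corollary 2.**

1. *Let $M<\infty$ and $\epsilon\to0$. The empirical measures converge in probability to the solution with $\beta\equiv1$ if and only if $\kappa_N\to0$.*
2. *Let $0<\kappa<\infty$. Then $\beta_{mn}(x)$ is at least its value without common noise. The inequality is strict exactly when $\sigma_k^m(x)\ne\sigma^n_k(x)$ for some $k$.*

The main theorem of [FH1] is a special case of (a) with $\kappa=0$. The new content is as follows.

- Condition (2) is replaced by the sharp one. For $d=3$ the range grows from $\epsilon\gtrsim N^{-1/2}$ to $\epsilon\gg N^{-1}$.
- The limit is identified in all remaining regimes, including the mean-free-path regime with its noise-enhanced kernel.
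- The open problem on mass dependence is solved.
- Infinitely many masses are allowed. For $\kappa=0$, which includes (2), this holds for all times and arbitrary mass dependence.
- There is a convergence rate. The assumptions that $\theta(0)=0$ and that the initial data are regular and compactly supported are removed.

The exponent in (iii) is not optimized. If $M=\infty$, $0<\kappa<\infty$ and (8) fails, for instance because $\lambda_m\to0$, existence is proved only in case (c). In particular the theorem does not contain all the noise-free results of [HR1, HR2].

**Method and credit.** The proof in [FH1] dominates the system by non-interacting particles, which fails when the motion depends on mass. We use instead a correlation inequality (Lemma 6), based on the independence of disjoint clusters given $W$. A correlation bound without common noise appears in [YRH], and decompositions into coagulation trees appear in [AKLP]. Applying Itô's formula to a two-particle corrector is the idea of [HR1].

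For the limit equation we combine the $L^1$ sign method [BC, HR3], induction on the mass [W], and an iteration in the style of Yudovich [Y]. The monotonicity of the kernel used in case (b) is related to the Galkin–Tupchiev condition; see [LM].

**Conventions.** Constants $C$ may depend on the data, on $T$, on the masses under consideration, and on $\sup_N\kappa_N$ when $\kappa<\infty$. They do not depend on $N$ or on test functions. Dependence on mass cutoffs $L,L'$ is displayed. For a sequence $u$ we write $|u|=\sum_n|u_n|$.

## 2. The limit equation

### 2.1 Linear facts

Consider
$$dv=(\mathcal L_mv+f)dt+\sum_k(f_k-\sigma_k^m\cdot\nabla v)\,dW^k. \tag{9}$$
Since $\lambda_m>0$, this equation is uniformly stochastically parabolic. We use two standard results.

**Solvability** [KR, K1]. Let $r\in\mathbb Z$. If the right side of (10) is finite, then (9) has a unique solution in $\mathbb H^{r+1}$. It is continuous in $H^r$, and
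$$\mathbb E\sup_t\|v_t\|_{H^r}^2+\|v\|^2_{\mathbb H^{r+1}}\le C\Big(\|v_0\|^2_{H^r}+\|f\|^2_{\mathbb H^{r-1}}+\sum_k\|f_k\|_{\mathbb H^r}^2\Big). \tag{10}$$
For $r=0$, existence and uniqueness also hold for finite systems in which $f$ is a globally Lipschitz function of $v\in L^2$.

**Itô's formula** [K2]. Let $v_0\in L^2$, $f\in\mathbb H^0$ and $f_k=0$. If $\psi\in C^2$, $\psi(0)=\psi'(0)=0$ and $\psi''$ is bounded, then
$$d\int\psi(v)=\int\Big(\psi'(v)f-\tfrac12\lambda_m^2\psi''(v)|\nabla v|^2\Big)dx\,dt .$$
The stochastic integral vanishes because $\operatorname{div}\sigma_k^m=0$, and the Itô correction cancels the $\sigma$-part of $\mathcal L_m$.

We need two consequences in this setting. First, suppose also that $v_0\in L^1$ and $f\in L^1([0,T]\times\mathbb R^d)$ almost surely. Then
$$\|v_t\|_1\le\|v_s\|_1+\int_s^t\!\!\int\operatorname{sgn}(v)f,\qquad \int v_t=\int v_0+\int_0^t\!\!\int f . \tag{11}$$
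The inequality follows by taking convex $\psi\uparrow|\cdot|$. The identity then follows by testing against cutoffs.

Second, there is a *comparison principle*. If $c\ge0$ is a $C^1$ function of time, $v_0\le c(0)$, and $f\le c'$ on $\{v>c\}$, then $v\le c$. To see this, take a smooth convex $\psi$ that vanishes exactly on $(-\infty,0]$. Freezing $c$ on fine partitions of time gives
$$d\int\psi(v-c)\le\int\psi'(v-c)(f-c')\,dx\,dt\le0.$$

### 2.2 The kernel

**Lemma 3.** *Let $d\ge2$ and $0<\kappa<\infty$. Then $0<\Theta_\kappa<1$. If $A\le A'$ and $A\neq A'$, then $\Theta_\kappa(A)<\Theta_\kappa(A')$. Moreover $\Theta_\kappa(tA)\le t\,\Theta_\kappa(A)$ for $t\ge1$.*

*Proof.* We have
$$\Theta_\kappa(A)=\max_{f\in\mathcal H}\{2(1,f)-(f,f)-\kappa(f,K^Af)\},$$
and the maximizer satisfies $(1,f)=\Theta_\kappa(A)>0$. The form $(f,K^Af)$ equals $(1,f)^2/(\pi\sqrt{\det A})$ for $d=2$. For $d\ge3$ it equals
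$$2(2\pi)^{-d}\int\frac{|\widehat{\theta f}(\xi)|^2}{\xi\cdot A\xi}\,d\xi .$$
When $(1,f)\ne0$ it is therefore positive and strictly decreasing in $A$. Since $2(1,f)-(f,f)\le1$, the first two claims follow. The last follows from $I+\kappa K^{tA}=I+\kappa K^A/t\ge(I+\kappa K^A)/t$. ∎

### 2.3 One-sided stability

In the next inequality the Lipschitz constant involves only $u$. This will spare us from proving uniform bounds on the empirical densities.

**Lemma 4.** *Let $u,w$ be nonnegative summable sequences, let $L\le M$ be finite, and let $v\in\mathbb R^L$. Put*
$$\zeta=1\wedge\sum_{m\le L}|w_m-v_m|,\qquad Y=6|w|+\sum_{m\le L}\big(|Q_m(w)|+|Q_m(u)|\big).$$
*Then*
$$\begin{aligned}&\sum_{m\le L}\operatorname{sgn}(v_m-u_m)\big(Q_m(w)-Q_m(u)\big)\\&\qquad\le12\Big(\sum_{m\le L}u_m\Big)\Big(\sum_{m\le L}|v_m-u_m|+\sum_{n>L}(u_n+w_n)\Big)+3\zeta^2+\zeta Y .\end{aligned}$$

*Proof.* The case $\zeta=1$ is trivial. Otherwise put $\tilde w=(v_1^+,\dots,v_L^+,w_{L+1},\dots)$. Then $|\tilde w-w|\le\zeta$, so
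$$\sum_m|Q_m(w)-Q_m(\tilde w)|\le3\zeta(2|w|+\zeta).$$

Let $e=\tilde w-u$. Let $s_m=\operatorname{sgn}(v_m-u_m)$ for $m\le L$, and $s_m=0$ for $m>L$. For $m\le L$ we have $s_me_m=|e_m|\le|v_m-u_m|$. By symmetry of $\beta$,
$$\sum_ms_m\big(Q_m(\tilde w)-Q_m(u)\big)=\sum_{m,n}\beta_{mn}(s_{m+n}-s_m-s_n)(\tilde w_m\tilde w_n-u_mu_n).$$

For $m,n\le L$, the last factor is $u_me_n+u_ne_m+e_me_n$. If $e_m,e_n>0$, then $s_m=s_n=1$, so $e_me_n$ has a nonpositive coefficient and can be dropped. If $e_m\le0$, then $|e_me_n|\le u_m|e_n|$, and similarly if $e_n\le0$. The pair thus contributes at most $6(u_m|e_n|+u_n|e_m|)$.

A pair with $m\le L<n$ contributes
$$-\beta_{mn}s_m\big(e_mw_n+u_m(w_n-u_n)\big)\le u_m(w_n+u_n),$$
and symmetrically for $n\le L<m$. Pairs with $m,n>L$ contribute nothing. Summing proves the lemma. ∎

We apply this as follows. Let $u\ge0$ satisfy (7) and solve (6) for $m\le L$. Let $w\ge0$ be a process with $\sum_nn\int w_n(t)\le\Xi$ for some random variable $\Xi$. For $m\le L$, assume that $Q_m(w)$ lies in $\mathbb H^0$ and is almost surely integrable. Let $v_m$ solve (9) with $f=Q_m(w)$, $f_k=0$ and initial value $u^0_m$.

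Put
$$D_L(t)=\sum_{m\le L}\|v_m(t)-u_m(t)\|_1,\qquad \mathcal E_L=\int_0^T\!\!\int(3\zeta^2+\zeta Y).$$
By (11) and Lemma 4, for $s\le t$,
$$D_L(t)\le D_L(s)+12\Gamma\log(eL)\int_s^t\Big(D_L+1_{L<M}\frac{\Gamma+\Xi}L\Big)+\mathcal E_L. \tag{12}$$
If $M<\infty$, Gronwall's lemma gives $\sup_tD_M\le C\mathcal E_M$. For $M=\infty$ we use the next lemma.

**Lemma 5.** *Let $M=\infty$. Consider a sequence of triples $(u,w,v)$ with a common $\Gamma$ and with $\mathbb E\,\Xi$ bounded. Suppose that for each $L$, (12) eventually holds and $\mathbb E\mathcal E_L\to0$. Then $\mathbb E\sup_tD_L(t)\to0$ for each $L$.*

*Proof.* Put $\bar D_L(t)=\limsup\mathbb E\sup_{s\le t\wedge T}D_L(s)$. This is nondecreasing in $L$ and vanishes at $t=0$. With $\tau=1/(24\Gamma)$, Gronwall's lemma gives
$$\sup_{[t,(t+\tau)\wedge T]}D_L\le(eL)^{1/2}\Big(D_L(t)+\frac{\Gamma+\Xi}{L}+\mathcal E_L\Big).$$
If $\bar D_L(t)=0$ for all $L$, then $\bar D_L(t+\tau)\le CL^{-1/2}$. Monotonicity in $L$ then forces $\bar D_L(t+\tau)=0$ for all $L$. Finitely many such steps cover $[0,T]$. ∎

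### 2.4 Proof of Theorem 1(i)

First, (7) implies $|u|^2\le C\sum_nnu_n$ pointwise. Indeed, let $a=\sum_nnu_n$. If $a\le1$, use $|u|\le a$. If $a>1$, take $L=\lceil a\rceil$ to get $|u|\le\Gamma\log(eL)+1\le C\sqrt a$. Hence (7) gives deterministic bounds on $Q_m(u(t))$ in $L^1\cap L^2$.

**Uniqueness.** For two admissible solutions $u,w$ we have $v=w$, so $\mathcal E_L=0$. Apply Gronwall's lemma if $M<\infty$, and Lemma 5 otherwise.

**Case (a).** Define polynomials $c_m(t)$ recursively by
$$c_m'=\sum_{n<m}c_nc_{m-n},\qquad c_m(0)=\|u_m^0\|_\infty. \tag{13}$$
Solve (6) with each argument of $Q$ clipped to $[0,\max_mc_m(T)]$. This nonlinearity is Lipschitz on $L^2$.

The $m$-th source is nonnegative on $\{u_m<0\}$, so comparison gives $u_m\ge0$. By induction on $m$ the source is at most $c_m'$, so $u_m\le c_m$. The clipping is therefore inactive. Finally $\sum_mmQ_m(u)\le0$, so (11) gives $\sum_mm\int u_m\le\bar m$.

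**Cases (b) and (c).** Let $u^{(j)}$ be the solution for $M=j$, extended by zero. We claim that (7) holds uniformly in $j$. Only the first bound needs proof.

In case (c), $S=\sum_{m\le L}c_m$ satisfies $S'\le S^2$. It is therefore bounded on $[0,T]$ uniformly in $L$.

In case (b), there is a bounded sequence $a_m\ge1$ such that $a_m\beta_{mn}(x)$ is nondecreasing in $m$. For $\kappa\in\{0,\infty\}$ take $a_m=1$. Otherwise, the triangle inequality in $\ell^2$ gives
$$\sqrt{2\xi\cdot A_{mn}\xi}\le\sqrt{2\xi\cdot A_{m+1,n}\xi}+b_m\lambda_{m+1}|\xi|\le(1+b_m)\sqrt{2\xi\cdot A_{m+1,n}\xi}.$$
By Lemma 3 we can take $a_m=\prod_{l<m}(1+b_l)^2$.

Put $\Gamma_0=\sup_mm\|u^0_m\|_\infty$. We show by induction that $u=u^{(j)}$ satisfies $u_m\le\Gamma_0a_m/m$. By symmetry and the induction hypothesis,
$$\sum_{n<m}\beta_{n,m-n}u_nu_{m-n}=\frac2m\sum_{n<m}\beta_{m-n,n}\,(m-n)u_{m-n}\,u_n\le\frac{2\Gamma_0a_m}m\sum_{n<m}\beta_{mn}u_n .$$
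Thus $Q_m(u)\le0$ on $\{u_m>\Gamma_0a_m/m\}$, and comparison completes the induction. Summing over $m\le L$ proves the claim.

Now apply Lemma 5 with $u=u^{(j)}$ and $w=v=u^{(j')}$, along any sequences $j,j'\to\infty$. Together with the uniform bounds, it shows that $u_m^{(j)}$ is Cauchy in $L^2(\Omega;C([0,T];L^2))$ and in $L^1(\Omega\times[0,T]\times\mathbb R^d)$. The limit $u$ satisfies (7).

The tails $\sum_{n>L}\int u_n^{(j)}$ are at most $\bar m/L$, so $Q_m(u^{(j)})\to Q_m(u)$ in $L^1$. These sources are bounded in $\mathbb H^0$, so they also converge weakly there. By linearity and (10), $u$ solves (6). ∎

## 3. A correlation inequality

### 3.1 Construction of the system

For each label $i$ and mass $m$, equation (1) generates a stochastic flow of diffeomorphisms $X_{s,t}^{i,m}$. It preserves Lebesgue measure because all the driving fields are divergence-free [Ku, Chapter 4]. Between coagulations, particles follow these flows.

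For $i\ne j$, take independent unit-intensity Poisson measures $\Pi_{ij}$ on $[0,\infty)^2$. At an atom $(t,a)$ of $\Pi_{ij}$, particle $i$ absorbs $j$ if both are alive and
$$a\le\frac2N\,\frac{m_i}{m_i+m_j}\,\theta^\epsilon(x_i-x_j).$$
Particle $i$ is then removed if its new mass exceeds $M$. This realizes the model; call it $\eta_t$.

For $S\subset\{1,\dots,N\}$, let $\eta^S$ be the system built from the labels in $S$ alone, with the same inputs and the same value of $N$ in the rates. Given $W$, systems with disjoint label sets are independent. The *family* of a living particle is the set of labels that have merged to form it.

**Lemma 6.** *Let $F\ge0$ be a measurable function of $p$ points and an unlabelled configuration. For $t\le T$,*
$$\mathbb E\,\frac1{N^p}\sum_{\substack{i_1,\dots,i_p\ \mathrm{distinct}\\ m_{i_q}\le L}}F\big(x_{i_1},\dots,x_{i_p};\eta_t\setminus\{i_1,\dots,i_p\}\big)\le C_{p,L}\max_S\mathbb E\int_{\mathbb R^{pd}}F(y;\eta_t^S)\,dy .$$

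*Proof.* Write $\mathbb E_W$ for conditional expectation given $W$. Let $\nu_t^{S,m}(dx)$ be the conditional probability that $\eta_t^S$ is a single particle with family $S$, mass $m$ and position in $dx$. Put $\nu_t^m=N^{-1}\sum_S\nu_t^{S,m}$. We first show that $\nu_t^m\le c_m(t)\,dx$, with $c_m$ from (13).

For $\phi\ge0$ put $\mathsf T_{s,t}^m\phi(x)=\mathbb E_W\phi(X^{i,m}_{s,t}(x))$, so that $\int\mathsf T^m_{s,t}\phi=\int\phi$. Singletons $S$ contribute $\int u_m^0\,\mathsf T^m_{0,t}\phi$ to $\langle\nu^m_t,\phi\rangle$.

For $|S|\ge2$, consider the last coagulation. At some time $s$, a particle $i$ with family $S_1$ and mass $n$ absorbs a particle $j$ with family $S_2=S\setminus S_1$. Before time $s$, the system $\eta^S$ is the union of $\eta^{S_1}$ and $\eta^{S_2}$. Afterwards the particle follows $X^{i,m}_{s,\cdot}$.

The measure $\Pi_{ij}$ is independent of the two subsystems and of the flows. Given $W$, the configurations $\eta_s^{S_1}$, $\eta_s^{S_2}$ and the increments of $B^i$ after $s$ are independent. Integrate out $\Pi_{ij}$, sum over $S_1,S_2$, and then drop the requirement that they be disjoint. This gives
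$$\langle\nu_t^m,\phi\rangle\le\int u_m^0\,\mathsf T^m_{0,t}\phi+\sum_{n<m}\frac{2n}m\int_0^t\!\!\iint\theta^\epsilon(x-y)\,\mathsf T_{s,t}^m\phi(x)\,\nu_s^n(dx)\,\nu_s^{m-n}(dy)\,ds .$$
We have $\int\theta^\epsilon=1$ and $\sum_{n<m}\frac{2n}mc_nc_{m-n}=c_m'$. By induction on $m$, the right side is at most $c_m(t)\int\phi$.

Now let $S_1,\dots,S_p$ be the families of $i_1,\dots,i_p$, and let $S_0$ contain all other labels. No coagulation up to time $t$ has involved two different sets $S_q$. Hence $\eta$ coincides on $[0,t]$ with the union of the systems $\eta^{S_q}$. By conditional independence, the left side of the lemma is at most
$$\frac1{N^p}\sum_{n_1,\dots,n_p\le L}\ \sum_{S_1,\dots,S_p\text{ disjoint}}\mathbb E\int\mathbb E_WF(y;\eta_t^{S_0})\prod_{q=1}^p\nu_t^{S_q,n_q}(dy_q).$$
By exchangeability, $\mathbb E_WF(y;\eta^{S_0}_t)$ depends on $S_0$ only through $|S_0|$. This takes at most $pL$ values, because $1\le|S_q|\le L$ for $q\ge1$. For each value, sum freely over $S_1,\dots,S_p$ and use $\nu_t^n\le c_n(T)\,dx$. ∎

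We refer to an application of Lemma 6 as *integrating out* the particles $i_1,\dots,i_p$. The remaining particles may have any mass. There are at most $N$ of them, and their expected total mass is at most $\bar mN$.

### 3.2 Consequences

For a function $\Psi(x,y)$ put
$$U_t^{mn}(\Psi)=\frac1{N^2}\sum_{i\ne j}1_{m_i=m,\,m_j=n}\Psi(x_i,x_j).$$
For a function $H$ on $\mathbb R^d$, the notation $U^{mn}_t(H)$ refers to $\Psi(x,y)=H(x-y)$. For $H\ge0$,
$$\begin{gathered}\mathbb EU_t^{mn}(H)\le C\|H\|_1,\qquad \sum_{n>L}\mathbb EU^{mn}_t(H)\le\frac CL\|H\|_1,\\ \mathbb E\,U_t^{mn}(H)^2\le C\big(\|H\|_1^2+N^{-2}\|H\|_2^2\big).\end{gathered} \tag{14}$$
For the first two bounds, integrate out $i$. For the third, expand the square. If there are three or four distinct indices, integrate out one unshared index from each pair. If there are only two, integrate out one of them.

Fix an even smooth probability density $\rho$ supported in the unit ball, and put $\rho_b=b^{-d}\rho(\cdot/b)$. From now on,
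$$\ell=N^{-1/(d+2)},\qquad w_m=\rho_\ell*\mu^m,\qquad \delta=\max(\epsilon,\ell)^{1/2},\qquad e_N=\delta+\omega_N .$$
Note that $N^{-1/2}\le\delta\le1$.

**Lemma 7.** *For each integer $p\ge0$, $\ \sup_t\mathbb E\int w_m^p\sum_nnw_n\le C_p$. Moreover $\|w_m\|_{\mathbb H^1}\le C$.*

*Proof.* Expand the first integral as a sum over particles $i_0,\dots,i_p$, where $i_0$ comes from $\sum_nnw_n$. Whenever an index repeats an earlier one, bound its factor by $N^{-1}\|\rho_\ell\|_\infty\le C$. Integrate out the remaining indices other than $i_0$. The result is at most $C_p\bar m$.

For the second claim, we use the generator of two particles of masses $m,n$:
$$\mathcal L_{mn}=\tfrac12\lambda_m^2\Delta_x+\tfrac12\lambda_n^2\Delta_y+\tfrac12\sum_k\big(\sigma_k^m(x)\cdot\nabla_x+\sigma_k^n(y)\cdot\nabla_y\big)^2 .$$
Put $\varrho=\rho_\ell*\rho_\ell$, so that $\|w_m\|_2^2=N^{-2}\sum_{m_i=m_j=m}\varrho(x_i-x_j)$. With $z=x-y$, the Lipschitz continuity of $\sigma^m$ and of the Itô drift gives
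$$|\mathcal L_{mm}[\varrho(x-y)]-\lambda_m^2\Delta\varrho(z)|\le C\big(|z|^2|\nabla^2\varrho(z)|+|z||\nabla\varrho(z)|\big).$$
The right side has bounded $L^1$ norm. Restoring the diagonal terms gives
$$U^{mm}_t(\Delta\varrho)\le-\|\nabla w_m\|_2^2+N^{-1}|\Delta\varrho(0)|\le-\|\nabla w_m\|_2^2+C .$$

A jump increases $\|w_m\|_2^2$ only when some $i$ absorbs some $k$ with $m_i+m_k=m$. The increase is
$$N^{-2}\Big(\varrho(0)+2\sum_{j:\,m_j=m}\varrho(x_i-x_j)\Big).$$
Integrating out $k$, and $j$ where it occurs, bounds the expected rate of increase by $C(N^{-1}\ell^{-d}+1)\le C$. Itô's formula and (14) now give
$$\lambda_m^2\,\mathbb E\int_0^T\|\nabla w_m\|_2^2\,dt\le\mathbb E\|w_m(0)\|_2^2+C\le C.\qquad∎$$

## 4. The coagulation term

Fix $m,n$. The matrices $A=A_{mn}(x)$ lie in a compact set of positive definite matrices. Choose $\Lambda$ so large that the heat kernel $q_t$ of $\Lambda\Delta$ satisfies, uniformly on this set,
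$$|\partial_A^j\nabla^lp_t^A|\le Ct^{-l/2}q_t\quad(j,l\le2),\qquad |z||\nabla^2p_t^A(z)|\le Ct^{-1/2}q_t(z).$$
Define the even functions
$$H_l=\int_0^\infty e^{-t/\delta^2}t^{-l/2}\,q_t*\theta^\epsilon\,dt\quad(l=0,1),\qquad H=H_0+H_1+\epsilon^{1-d}1_{|z|\le2C_0\epsilon}.$$
They satisfy
$$\begin{gathered}\|H_0\|_1=\delta^2,\qquad \int|z|H_0\le C\delta^3,\qquad\|H\|_1\le C\delta,\\ \|H_0\|_\infty+\epsilon\|H_1\|_\infty+\|H\|_2^2\le CN\kappa_N .\end{gathered} \tag{15}$$
The first line is direct, using $\epsilon\le\delta$. The supremum bounds follow from $q_t*\theta^\epsilon\le C\min(\epsilon^{-d},t^{-d/2})$ by splitting the integral at $t=\epsilon^2$. For the $L^2$ bound, Plancherel's theorem gives $\|H_1\|_2^2=\pi\int\theta^\epsilon H_0$. Also $\|H_0\|_2^2\le\delta^2\|H_0\|_\infty$ and $\epsilon^{2-d}\le CN\kappa_N$.

### 4.1 The corrector

**Lemma 8.** *Let $\kappa<\infty$. There are a $C^2$ function $g(x,z)$ with $0\le g\le N/2$ and a function $h(x,z)$ such that*
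$$A_{mn}(x):\nabla_z^2g=\delta^{-2}g-h,\qquad h+\tfrac2N\theta^\epsilon g=\theta^\epsilon, \tag{16}$$
$$\sum_{j\le2}|\nabla_x^jg|\le CH_0(z),\qquad\sum_{j\le1}|\nabla_x^j\nabla_zg|+|z||\nabla_z^2g|\le CH(z), \tag{17}$$
$$\sup_x\Big|\delta^{-2}\int g(x,z)\,dz-\beta_{mn}(x)\Big|\le Ce_N. \tag{18}$$

*Proof.* **Construction.** Let $G^A=\int_0^\infty e^{-t/\delta^2}p_t^A\,dt$, the Green function of $\delta^{-2}-A:\nabla^2$. Write $P_tf=p_t^A*(\theta f)$ and set
$$K_N^Af(z)=\frac2N\int G^A(\epsilon(z-z'))\,\theta(z')f(z')\,dz'=\frac{2\epsilon^{2-d}}N\int_0^\infty e^{-t\epsilon^2/\delta^2}P_tf(z)\,dt .$$
This operator is nonnegative and self-adjoint on $\mathcal H$. It also acts on $C_b(\mathbb R^d)$, where it is $C^2$ in $A$. By (15), its derivatives of order at most two have norm at most $C\kappa_N\le C$.

Let $\varphi\in C_b$ and $f=(I+K^A_N)^{-1}\varphi\in\mathcal H$. Then $y=(K_N^Af)(\cdot/\epsilon)$ is an $H^1$ solution of
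$$(\delta^{-2}-A:\nabla^2)y=\tfrac2N\theta^\epsilon\big(\varphi(\cdot/\epsilon)-y\big).$$
The weak maximum principle gives $|y|\le\|\varphi\|_\infty$, and $y\ge0$ if $\varphi\ge0$. Hence $I+K_N^A$ is invertible on $C_b$, with inverse of norm at most 2.

It follows that $f^A=(I+K_N^A)^{-1}1$ satisfies $0\le f^A\le1$ and $\|\partial_A^jf^A\|_\infty\le C$ for $j\le2$. With $A=A_{mn}(x)$, put
$$h=\theta^\epsilon f^A(\cdot/\epsilon),\qquad g=G^A*h=\tfrac N2\big(1-f^A(\cdot/\epsilon)\big).$$
These functions satisfy (16).

**Proof of (17).** We have $|\partial^j_Ah|\le C\theta^\epsilon$ for $j\le2$. Differentiating $G^A*h$ therefore gives all the bounds except the one on $\nabla_z^2g$.

For $|z|>2C_0\epsilon$ we have $|z|\le2|z-z'|$ whenever $z'\in\operatorname{supp}\theta^\epsilon$. Hence $|z||\nabla_z^2g|\le CH_1(z)$ in this region.

For the remaining region, note that $\|\nabla f^A\|_\infty\le C\epsilon\|H_1\|_\infty/N\le C$. The $\alpha$-Hölder seminorm of $h$ is thus at most $C\epsilon^{-d-\alpha}$. Since $\int\nabla^2p_t^A=0$,
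$$|\nabla_z^2g|\le C\int_0^\infty\min\big(t^{\alpha/2-1}\epsilon^{-d-\alpha},\,t^{-1-d/2}\big)dt\le C\epsilon^{-d}.$$
This proves (17). The same bounds and dominated convergence show that $g\in C^2$.

**Proof of (18).** We have $\delta^{-2}\int g\,dz=\int h\,dz=(1,(I+K_N^A)^{-1}1)_{\mathcal H}$. By the resolvent identity, it suffices to show that $\|K_N^A-\kappa_NK^A\|\le C\delta$ on $\mathcal H$. We use $\|P_t\|\le C(1\wedge t^{-d/2})$.

- If $d\ge3$, the norm is at most $C\kappa_N\int_0^\infty(1\wedge t\epsilon^2\delta^{-2})\,t^{-3/2}dt\le C\epsilon/\delta\le C\delta$.
- If $d=2$, then $P_t=K^A/(4t)+O(t^{-2})$ for $t\ge1$. Hence $K^A_N=N^{-1}\log(\delta/\epsilon)K^A+O(1/N)$, and the norm is at most $C(1+|\log\delta|)/N\le C\delta$.
- If $d=1$, then $\|K_N^A\|\le C\delta/N$. ∎

### 4.2 Replacement by a product of densities

**Proposition 9.** *For $\phi\in C_b^2$ put $J_t^{mn}(\phi)=\int_0^tU_s^{mn}\big(\phi(x)\theta^\epsilon(x-y)\big)ds$. For every $\kappa\in[0,\infty]$,*
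$$\mathbb E\sup_{t\le T}\Big|J_t^{mn}(\phi)-\int_0^t\!\!\int\phi\,\beta_{mn}w_mw_n\Big|\le Ce_N\|\phi\|_{C_b^2}.$$

*Proof.* Assume $\|\phi\|_{C^2_b}\le1$, and write $U=U^{mn}$ and $J=J^{mn}$. In Steps 1–3 we take $\kappa<\infty$. Put $\Phi(x,y)=\phi(x)g(x,x-y)$ and $F_t=U_t(\Phi)$.

**Step 1: Itô's formula.** In the variables $(x,z)=(x,x-y)$, the operator $\mathcal L_{mn}$ has bounded coefficients, and the coefficient of $\nabla^2_z$ is $A_{mn}(x)+O(|z|)$. By (16) and (17),
$$\mathcal L_{mn}\Phi=\phi\,(\delta^{-2}g-h)+E,\qquad|E(x,y)|\le CH(x-y).$$

When two particles coagulate, split the jump of $F$ into two parts. Let $\Delta'F$ be the loss of the terms whose two indices are these particles. Let $\Delta''F$ be the change in the terms involving a third particle. A given pair coagulates at total rate $\frac2N\theta^\epsilon$, so $\sum\Delta'F$ has compensator $-\int U_s(\frac2N\theta^\epsilon\Phi)\,ds$. Consequently
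$$F_t=F_0+\int_0^tU_s\Big(\phi\big(\delta^{-2}g-h-\tfrac2N\theta^\epsilon g\big)\Big)ds+Z_t, \tag{19}$$
$$Z_t=\int_0^tU_s(E)\,ds+M_t^c+M_t'+\sum_{s\le t}\Delta''F_s .$$
Here $M^c$ is the continuous martingale part and $M'$ is the compensated sum of the $\Delta'F$. We bound the four terms of $Z$.

- By (14) and (15), $\mathbb E\int_0^T|U_s(E)|ds\le C\delta$.
- Including the common noise, $d\langle M^c\rangle_t\le C\big(\sum_i|\nabla_{x_i}F|\big)^2dt\le CU_t(H)^2dt$. Thus $\mathbb E\langle M^c\rangle_T\le C(\delta^2+N^{-1})$.
- The martingale $M'$ has at most $N$ jumps. Each has size at most $1/N$, since $g\le N/2$. Its quadratic variation is therefore at most $1/N$.
- When $i$ absorbs $k$,
$$|\Delta''F|\le\frac C{N^2}\,1_{m_i\wedge m_k\le m\vee n}\sum_{j\ne i,k:\ m_j\le m\vee n}\big(H_0(x_i-x_j)+H_0(x_k-x_j)\big).$$
Multiply by the jump rate, and integrate out $j$ and the lighter of $i,k$. This gives $\mathbb E\sum_{s\le T}|\Delta''F_s|\le C\|H_0\|_1=C\delta^2$.

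So $Z^*=\sup_t|Z_t|$ satisfies $\mathbb EZ^*\le C\delta$. By (16), identity (19) reads
$$J_t(\phi)=\delta^{-2}\int_0^tF_s\,ds+F_0-F_t+Z_t. \tag{20}$$

**Step 2: the boundary terms.** We show that $\mathbb E\sup_t|F_t|\le C\delta$. Since $g\ge0$, it suffices to treat $\phi=1$. Then $F\ge0$ and $J$ is nondecreasing, so
$$F_t\le F_s+\delta^{-2}\int_s^tF+2Z^*\qquad(s\le t).$$
Take $s=0$ if $t\le\delta^2$. Otherwise average over $s\in[t-\delta^2,t]$. The Cauchy–Schwarz inequality gives
$$\sup_tF_t\le F_0+2\delta^{-1}\Big(\int_0^TF_s^2\,ds\Big)^{1/2}+2Z^*.$$
By (14) and (15), $\mathbb EF_s^2\le C(\delta^4+\delta^2/N)\le C\delta^4$. The claim follows.

**Step 3: the main term.** Let $\Psi=\delta^{-2}\Phi$ and $\Psi_\ell=\Psi*(\rho_\ell\otimes\rho_\ell)$. We have $|\nabla\Psi|\le C\delta^{-2}H(x-y)$. Hence $|\Psi-\Psi_\ell|$ is bounded by a function of $x-y$ whose $L^1$ norm is at most $C\ell/\delta\le C\delta$. By (14), $\mathbb E|U_s(\Psi-\Psi_\ell)|\le C\delta$.

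Next, $U_s(\Psi_\ell)$ differs from $\iint\Psi(x,y)w_m(x)w_n(y)\,dx\,dy$ only by diagonal terms. These contribute at most $N^{-1}\|\Psi_\ell\|_\infty\le CN^{-1}\ell^{-d}\le C\delta$.

Replacing $w_n(y)$ by $w_n(x)$ in the double integral costs at most
$$C\Big(\delta^{-2}\int|z|H_0\Big)\|w_m\|_2\|\nabla w_n\|_2\le C\delta\,\|w_m\|_2\|\nabla w_n\|_2 .$$
After this replacement, integrate in $y$ and use (18). By Lemma 7,
$$\mathbb E\int_0^T\Big|\delta^{-2}F_s-\int\phi\,\beta_{mn}w_mw_n\Big|ds\le Ce_N.$$
Together with (20) and Steps 1 and 2, this proves the proposition for $\kappa<\infty$.

**Step 4: $\kappa=\infty$.** Here $d\ge2$ and $\beta=0$. In this step only, take $\delta=1$, $\phi=1$, $h=\theta^\epsilon$ and $g=G^A*\theta^\epsilon$. The first equation of (16) holds. The bounds (17) hold by the same proof, with $f^A$ replaced by 1. So (19) holds.

Take expectations in (19). The martingales vanish, the other two terms of $Z$ contribute at most $C\|H\|_1\le C$, and $0\le\mathbb EF_t\le C$. Therefore
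$$\mathbb E\int_0^TU_s\big(\tfrac2N\theta^\epsilon g\big)ds\le C.$$
On $\operatorname{supp}\theta^\epsilon$ we have $g\ge c\int_{\epsilon^2}^1t^{-d/2}dt\ge c'N\kappa_N$. Hence $\mathbb EJ_T(1)\le C/\kappa_N$. This suffices, because $|J_t(\phi)|\le\|\phi\|_\infty J_T(1)$. ∎

## 5. Proof of convergence

Let $u$ be an admissible solution. For fixed $N$, the function $Q_m(w)$ has deterministic bounds in $L^1\cap L^\infty$. Let $v_m$ solve (9) with $f=Q_m(w)$, $f_k=0$ and initial value $u_m^0$. We show that $\mu^m$ and $w_m$ are close to $v_m$, and then apply (12).

Below, $L'$ is a mass cutoff at least as large as the masses under consideration. If $M<\infty$, take $L'=M$ and omit all terms with negative powers of $L'$.

**Step 1: the defect.** For $\phi\in C_b^2$, Itô's formula gives
$$\begin{aligned}\langle\mu_t^m,\phi\rangle={}&\langle u_m^0,\phi\rangle+\int_0^t\big(\langle\mu^m_s,\mathcal L_m\phi\rangle+\langle Q_m(w),\phi\rangle\big)ds\\&+\sum_k\int_0^t\langle\mu_s^m,\sigma_k^m\cdot\nabla\phi\rangle\,dW^k+R_t(\phi),\end{aligned}$$
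where
$$R_t(\phi)=\langle\mu_0^m-u_m^0,\phi\rangle+\frac{\lambda_m}N\sum_i\int_0^t1_{m_i=m}\nabla\phi(x_i)\cdot dB^i+X_t(\phi),$$
$$X_t(\phi)=\sum_{s\le t}\langle\mu^m_s-\mu^m_{s-},\phi\rangle-\int_0^t\langle Q_m(w),\phi\rangle\,ds .$$
The suprema of the first two terms of $R$ have second moments at most $C\|\phi\|^2_{C_b^1}/N$.

The sum of jumps in $X$ has compensator
$$\sum_{n<m}\frac{2n}mJ_t^{n,m-n}(\phi)-2\sum_nJ_t^{mn}(\phi).$$
Its martingale part has quadratic variation at most $4\|\phi\|_\infty^2/N$. By symmetry, the weights $2n/m$ can also be inserted in the gain term of $Q_m(w)$ without changing it.

Apply Proposition 9 to the terms with $n\le L'$. For $n>L'$, use (14) and Lemma 7. We obtain
$$\mathbb E\sup_t|X_t(\phi)|\le e_{N,m}\|\phi\|_{C_b^2},\qquad e_{N,m}:=\inf_{L'}\Big(C_{L'}e_N+\frac C{L'}\Big)\to0,$$
where we take $C_{L'}\ge1$. If $M<\infty$, then $e_{N,m}=Ce_N$.

We also have $\sup_t|X_t(\phi)|\le\|\phi\|_\infty\big(2+\int_0^T\|Q_m(w)\|_1\big)$. Since $\int|w|\le1$, Jensen's inequality gives $(\int w_n|w|)^3\le\int w_n^3|w|$. By Lemma 7, $\mathbb E\sup_t|X_t(\phi)|^3\le C\|\phi\|_\infty^3$.

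Interpolate between the first and third moments, and take $\phi=\cos(\xi\cdot x)$ and $\phi=\sin(\xi\cdot x)$. This gives
$$\mathbb E\sup_t|\hat R_t(\xi)|^2\le Ce_{N,m}^{1/2}(1+|\xi|^2).$$
With $r=d+2$, it follows that $\mathbb E\sup_t\|R_t\|_{H^{-r}}^2\le Ce_{N,m}^{1/2}$.

**Step 2: closeness in a weak norm.** The process $\mu^m-v_m-R$ belongs to $\mathbb H^{-r}$. It solves (9) with zero initial value, $f=\mathcal L_mR$ and $f_k=-\sigma_k^m\cdot\nabla R$. Apply (10) with index $-r-1$, and use $\|w_m-\mu^m\|_{H^{-r}}\le C\ell$. This gives
$$\mathbb E\sup_t\|\mu_t^m-v_m(t)\|^2_{H^{-r-1}}+\|w_m-v_m\|^2_{\mathbb H^{-r}}\le Ce_{N,m}^{1/2}. \tag{21}$$

**Step 3: closeness in a strong norm.** Let $w'=(w_n1_{n\le L'})_n$. Write $v_m=v_m'+v_m''$, where $v_m'$ has source $Q_m(w')$ and initial value $u_m^0$.

Lemma 7 with $p=3$ and (10) give $\|v_m'\|_{\mathbb H^1}\le C_{L'}$. Lemma 7 with $p=1$ and (11) give $\mathbb E\sup_t\|v_m''\|_1\le C/L'$. For $0<b\le1$, write
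$$w_m-v_m=\rho_b*(w_m-v_m)+(I-\rho_b*)(w_m-v'_m)-(I-\rho_b*)v_m''.$$
Bound the first term by (21) and the second by the $\mathbb H^1$ estimates. For the third, use $(1\wedge|y|)^2\le|y|$. We get
$$\big\|1\wedge|w_m-v_m|\big\|_{\mathbb H^0}\le Cb^{-r}e_{N,m}^{1/4}+C_{L'}b+C(L')^{-1/2}.$$

Fix $L$, and let $\zeta$ be as in Lemma 4. Letting $N\to\infty$, then $b\to0$, then $L'\to\infty$ shows that $\|\zeta\|_{\mathbb H^0}\to0$. If $M<\infty$ and $N$ is large, the choice $b=e_N^{1/(4r+4)}$ gives $\|\zeta\|_{\mathbb H^0}\le Ce_N^{1/(4d+12)}$.

**Step 4: stability.** For $L'\ge L$, the function $Y$ of Lemma 4 is at most $Y'+Y''$, where
$$Y'=6|w'|+\sum_{m\le L}\big(|Q_m(w')|+|Q_m(u)|\big),\qquad Y''=\Big(6+2\sum_{m\le L}w_m\Big)\sum_{n>L'}w_n .$$
By Lemma 7 and the first paragraph of §2.4, $\|Y'\|_{\mathbb H^0}\le C_{L'}$ and $\mathbb E\int_0^T\!\int Y''\le C_L/L'$. Hence
$$\mathbb E\mathcal E_L\le3\|\zeta\|^2_{\mathbb H^0}+C_{L'}\|\zeta\|_{\mathbb H^0}+C_L/L',$$
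so $\mathbb E\mathcal E_L\to0$.

Inequality (12) holds with $\Xi=N^{-1}\sum_im_i(0)$, which has mean $\bar m$. If $M=\infty$, Lemma 5 gives $\mathbb E\sup_t\|v_m-u_m\|_1\to0$. If $M<\infty$, Gronwall's lemma with $L=M$ gives
$$\mathbb E\sup_t\|v_m-u_m\|_1\le Ce_N^{1/(4d+12)}.$$
Combine this with (21) and the embedding $L^1\subset H^{-d-3}$. This proves (iii), and it shows in all cases that $\mathbb E\sup_t\|\mu^m_t-u_m(t)\|_{H^{-d-3}}\to0$.

**Step 5: the bounded-Lipschitz distance.** Step 1 with $\phi=1$ and (11) give $\langle\mu_t^m,1\rangle=\int v_m(t)+R_t(1)$. Hence $\mathbb E\sup_t|\langle\mu_t^m-u_m(t),1\rangle|\to0$.

Let $0\le\chi\le1$ be a smooth compactly supported cutoff. For a test function $\phi$ in the definition of $d_{BL}$, approximate $\chi\phi$ by $\rho_b*(\chi\phi)$. This gives
$$\begin{aligned}d_{BL}(\mu_t^m,u_m(t))\le{}& C_{\chi,b}\|\mu^m_t-u_m(t)\|_{H^{-d-3}}+C_\chi b\\&+|\langle\mu_t^m-u_m(t),1\rangle|+2\langle u_m(t),1-\chi\rangle .\end{aligned}$$
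The last term is bounded, and it is continuous in $t$ by (11). By Dini's theorem it tends to zero uniformly in $t$ as $\chi\uparrow1$. Let $N\to\infty$, then $b\to0$, then $\chi\uparrow1$. This proves (ii) and completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Part 2 follows from (4) and Lemma 3. In part 1, sufficiency is Theorem 1.

For necessity, suppose that the convergence holds and that $\kappa_N\to\kappa\in(0,\infty]$ along a subsequence. By Theorem 1, the same $u$ then solves (6) both with $\beta\equiv1$ and with a kernel $\beta<1$. Let $m$ be the least mass with $u_m^0\ne0$. For $n<m$ we have $u_n\le c_n=0$, so the $m$-th equation has no gain term. Subtracting the two equations gives
$$u_m\sum_n(1-\beta_{mn})u_n=0\quad\text{a.e.}$$
Hence $u_m=0$ almost everywhere, which contradicts its $L^2$-continuity at $t=0$. ∎

## References

- [AKLP] L. Andreis, W. König, H. Langhammer, R. Patterson, *Spatial particle processes with coagulation: Gibbs-measure approach, gelation and Smoluchowski equation*, arXiv preprint (2024).
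- [BC] J. M. Ball, J. Carr, *The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation*, J. Stat. Phys. 61 (1990).
- [CFX] S. Cerrai, F. Flandoli, M. Xie, *Exponential decay of mass for inertial coalescing particles with Hamiltonian noise*, arXiv:2605.27818.
- [FH1] F. Flandoli, R. Huang, *Coagulation dynamics under environmental noise: scaling limit to SPDE*, ALEA 19 (2022), 1241–1292; arXiv:2111.10859.
- [FH2] F. Flandoli, R. Huang, *A non-inertial model for particle aggregation under turbulence*, J. Stat. Phys. (2025); arXiv:2404.05233.
- [HR1] A. Hammond, F. Rezakhanlou, *The kinetic limit of a system of coagulating Brownian particles*, Arch. Ration. Mech. Anal. 185 (2007); arXiv:math/0408395.
- [HR2] A. Hammond, F. Rezakhanlou, *Kinetic limit for a system of coagulating planar Brownian particles*, J. Stat. Phys. 124 (2006); arXiv:math/0507522.
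- [HR3] A. Hammond, F. Rezakhanlou, *Moment bounds for the Smoluchowski equation and their consequences*, Comm. Math. Phys. 276 (2007); arXiv:math/0610090.
- [K1] N. V. Krylov, *An analytic approach to SPDEs*, in Stochastic Partial Differential Equations: Six Perspectives, AMS, 1999.
- [K2] N. V. Krylov, *A relatively short proof of Itô's formula for SPDEs and its applications*, Stoch. PDE Anal. Comput. 1 (2013).
- [KR] N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981).
- [Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
- [LM] Ph. Laurençot, S. Mischler, *The continuous coagulation-fragmentation equations with diffusion*, Arch. Ration. Mech. Anal. 162 (2002).
- [LN] R. Lang, X. X. Nguyen, *Smoluchowski's theory of coagulation in colloids holds rigorously in the Boltzmann–Grad limit*, Z. Wahrsch. Verw. Gebiete 54 (1980).
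- [S] A.-S. Sznitman, *Propagation of chaos for a system of annihilating Brownian spheres*, Comm. Pure Appl. Math. 40 (1987).
- [W] D. Wrzosek, *Existence of solutions for the discrete coagulation-fragmentation model with diffusion*, Topol. Methods Nonlinear Anal. 9 (1997).
- [Y] V. I. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, USSR Comput. Math. Math. Phys. 3 (1963).
- [YRH] M. R. Yaghouti, F. Rezakhanlou, A. Hammond, *Coagulation, diffusion and the continuous Smoluchowski equation*, Stochastic Process. Appl. 119 (2009); arXiv:0811.4601.
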